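\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mad}{Mad}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title{Incidence colorings of planar and sparse graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{incidence $k$-coloring} of a graph $G$ gives one of $k$ colors to each ordered pair of adjacent vertices, so that two pairs differ in color whenever one of them starts at a vertex of the other. The least such $k$ is the \emph{incidence chromatic number} $\chi_i(G)$. Brualdi and Quinn Massey conjectured in 1993 that $\chi_i(G)\le\Delta(G)+2$. This is false in general, but has remained open for planar graphs. We prove it for all planar graphs with $\Delta(G)\ge68$ (the bound $\Delta(G)+2$ is sharp). We also determine asymptotically how far the conjecture can fail: for large $d$ and every $\Delta\ge d$, the largest incidence chromatic number of a graph with maximum degree $\Delta$ and maximum average degree at most $d$ is $\Delta+\ln d+O(\ln\ln d)$.
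\end{abstract}
\maketitle

\section{Introduction}

An \emph{arc}, or \emph{incidence}, of a graph $G$ is an ordered pair $(u,v)$ of adjacent vertices. It \emph{leaves} $u$ and \emph{enters} $v$. An \emph{incidence $k$-coloring} colors the arcs with $\{1,\dots,k\}$ so that, at every vertex, the leaving arcs have distinct colors and none of these colors appears on an entering arc. Equivalently, it is a strong edge-coloring of the graph obtained by subdividing each edge of $G$ once. The \emph{incidence chromatic number} $\chi_i(G)$ is the least $k$ for which such a coloring exists.

\medskip
This parameter is due to Brualdi and Quinn Massey~\cite{BQ}. A graph with maximum degree $\Delta\ge1$ needs at least $\Delta+1$ colors, and their \emph{Incidence Coloring Conjecture} asserts that
\[
\chi_i(G)\le\Delta+2 .
\]
Guiduli~\cite{Gu}, building on work of Algor and Alon~\cite{AA}, refuted it by showing that Paley graphs need $\Delta+\Omega(\log\Delta)$ colors. He also proved the general upper bound $\Delta+20\log\Delta+84$.

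The conjectured bound does hold in several sparse classes. It was proved for $\Delta\le3$ by Maydanskiy~\cite{Ma} and for $K_4$-minor-free graphs by Hosseini Dolama, Sopena and Zhu~\cite{HSZ}. For planar graphs the question has stayed open. The bound $\Delta+7$ was obtained in~\cite{HSZ}, and Yang~\cite{Ya} lowered it to $\Delta+5$ for $\Delta\ne6$. The better bounds known to us need a girth condition. Bonamy, Hocquard, Kerdjoudj and Raspaud~\cite{BHKR} proved $\Delta+3$ for triangle-free planar graphs with $\Delta\ge7$. Hosseini Dolama and Sopena~\cite{HS} proved $\Delta+2$ for planar graphs with girth at least $6$ and $\Delta\ge5$.

We first settle the planar case for all but finitely many values of $\Delta$, with no assumption on the girth.

\begin{theorem}\label{thm:planar}
If $G$ is a planar graph with maximum degree $\Delta\ge68$, then $\chi_i(G)\le\Delta+2$.
\end{theorem}

The bound is sharp for every such $\Delta$. Start from $K_{2,\Delta}$ and attach pendant edges until all $\Delta+2$ original vertices have degree $\Delta$. In an incidence $(\Delta+1)$-coloring of this planar graph, exactly one color enters each original vertex. Any two original vertices are adjacent or have a common neighbor, so these $\Delta+2$ colors would be distinct, which is impossible. Our proof does not decide the conjecture for planar graphs with $4\le\Delta\le67$.

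\medskip
We next consider sparse graphs in general. Let $\Mad(G)$ be the largest average degree of a subgraph of $G$. The known bounds have an additive term that is linear in the density. Every $k$-degenerate graph has $\chi_i(G)\le\Delta+2k-1$~\cite{HSZ}, and $\Delta+k-1$ colors suffice if $\Mad(G)<k$ and $\Delta$ is large in terms of $k$~\cite{BHKR}. We show that the correct term is logarithmic, and we find its leading constant.

\begin{theorem}\label{thm:upper}
Let $d$ be a sufficiently large integer and let $\Delta\ge d$. If $G$ has maximum degree $\Delta$ and $\Mad(G)\le d$, then
\[
\chi_i(G)\le\Delta+\ln d+30\ln\ln d .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d$ be a sufficiently large integer. For every integer $\Delta\ge d$, some graph $G$ with maximum degree $\Delta$ and $\Mad(G)\le d$ has
\[
\chi_i(G)\ge\Delta+\ln d-8\ln\ln d .
\]
\end{theorem}

Taking $d=\Delta$, we see that the largest incidence chromatic number of a graph with maximum degree $\Delta$ is $\Delta+(1+o(1))\ln\Delta$. This closes the constant-factor gap between the logarithmic terms in Guiduli's two bounds.

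\medskip
Our starting point is an idea that Choi, Kim, Kostochka and Raspaud~\cite{CKKR} used for strong edge-coloring. They fill a vertex up to degree $\Delta$ with pendant edges, which hold colors in reserve and do not count in the induction. They then remove conflicts by switching colors among these interchangeable edges. For incidence coloring with $\Delta+c$ colors, filling up every vertex turns the problem into the choice of a \emph{reserve} of $c$ entering colors at each original vertex. (Colorings with few entering colors were already used in~\cite{HSZ}.) For Theorem~\ref{thm:planar} we regard each reserve as an edge of $K_{\Delta+2}$ and make every closed neighborhood a forest. The switching takes place among the common neighbors of two vertices. For Theorem~\ref{thm:upper}, the pendant edges give all vertices nearly the same load on each block of colors, and an expander corrects the remaining imbalance. Further sources are credited where they are used.

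Section~2 contains the terminology and the tools. Sections~3, 4 and~5 are devoted to Theorems~\ref{thm:planar}, \ref{thm:upper} and~\ref{thm:lower}, in this order.

\section{Notation and preliminaries}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $d_G(v)$ for the degree of $v$, $N_G(v)$ for its neighborhood, and $N_G[v]=N_G(v)\cup\{v\}$. When $\Delta$ is fixed and $G$ has maximum degree at most $\Delta$, we obtain $G^+$ by attaching $\Delta-d_G(v)$ new leaves to each $v\in V(G)$. We abbreviate ``system of distinct representatives'' to SDR.

\begin{lemma}\label{lem:reserve}
Let $G$ be a graph.
\begin{enumerate}
\item[(i)] In an incidence $(\Delta+c)$-coloring of $G$, at most $c$ colors enter each vertex of degree $\Delta$.
\item[(ii)] Suppose that each vertex $v$ has a set $I(v)\subseteq[k]$, called its reserve, and that for each vertex $u$ the sets $I(x)\setminus I(u)$, $x\in N_G(u)$, have an SDR. Then $\chi_i(G)\le k$.
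\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the leaving arcs use $\Delta$ colors, none of which can enter. For (ii), color $(u,x)$ with the representative of $I(x)\setminus I(u)$. The arcs leaving $u$ get distinct colors outside $I(u)$, and the arcs entering $u$ get colors in $I(u)$.
\end{proof}

The next lemma enlarges two forests at once. Here and in Section~3, a repeated edge counts as a cycle.

\begin{lemma}\label{lem:forests}
Let $F_1,F_2$ be disconnected spanning forests of a complete graph $K$ with a common edge $e$, and let $g\in E(K)$. There are $e_1,e_2\in E(K)$ such that $F_1-e+e_1+e_2$ and $F_2-e+e_1+e_2$ are forests, $e_1\ne g$, and either $e_2=e$ or $e_2\ne g$.
\end{lemma}

\begin{proof}
Partition $V(K)$ into nonempty sets $A,A'$ with no edge of $F_1$ between them. Choose $B,B'$ in the same way for $F_2$. An edge crosses both partitions if it joins $A\cap B$ to $A'\cap B'$, or $A\cap B'$ to $A'\cap B$. Such an edge exists, since otherwise one of $A,A',B,B'$ would be empty. If some such edge differs from $g$, take it as $e_1$ and let $e_2=e$.

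Suppose that $g$ is the only such edge. Then one of the two pairs of intersections consists of two singletons, and the other pair contains an empty set. Hence we can write $g=ab$, where $a$ is isolated in $F_1$ and $b$ is isolated in $F_2$. In particular, neither $a$ nor $b$ is an end of $e$.

Let $p$ be an end of $e$ outside the component of $b$ in $F_1-e$. Let $q$ be an end of $e$ outside the component of $a$ in $F_2-e$. Put $e_1=bp$ and $e_2=aq$; neither is $g$. The graph $F_1-e+bp$ is a forest in which $a$ is isolated, so adding $aq$ creates no cycle. The argument for $F_2$ is symmetric.
\end{proof}

The remaining lemmas are needed only in Section~4. The first is the symmetric Lov\'asz Local Lemma (see~\cite{AS}).

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and each determined by at most $s$ members of a family of independent random variables. Suppose that each variable is involved in at most $t$ events, where $s,t\ge1$. If $\mathrm e\,pst\le1$, then with positive probability no event occurs.
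\end{lemma}

The second is the existence of edge expanders. For large $m$ one may take a random regular graph of a suitable constant even degree~\cite{Bo}, and for small $m$ the complete graph.

\begin{lemma}\label{lem:expander}
There is a constant $D$ such that for every $m$ some graph $H$ on $[m]$ has maximum degree at most $D$, and has at least $|A|$ edges leaving each set $A$ with $|A|\le m/2$.
\end{lemma}

The third is proved by repeated splitting, in the manner of Bollob\'as, Pritchard, Rothvo\ss{} and Scott~\cite{BPRS}. What matters is that the error does not depend on $m$.

\begin{lemma}\label{lem:split}
Let $m,r$ be positive integers and let $b\ge\max\{30,2\ln r\}^3$. Let $\mathcal S$ be a family of subsets of a finite set $V$, each of size at most $mb$, with each element in at most $r$ of them. Then $V$ has a partition $V_1,\dots,V_m$ such that
\[
\Bigl|\,|S\cap V_i|-\frac{|S|}{m}\Bigr|\le20b^{2/3}\qquad\text{for all $S\in\mathcal S$ and $i\in[m]$.}
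\]
\end{lemma}

\begin{proof}
We split $V$ into pieces with integer weights. We start with $V$, of weight $m$, and stop when all weights are $1$. The \emph{density} of $S$ in a piece $W$ of weight $k$ is $|S\cap W|/k$.

Suppose that $k\ge2$ and all densities in $W$ are at most $2b$. Put $k_1=\lfloor k/2\rfloor$, $k_2=\lceil k/2\rceil$ and $z=(kb)^{1/3}$. Independently place each element of $W$ in $W_1$ with probability $k_1/k$, and otherwise in $W_2$. Since $|S\cap W|\le2z^3$, Hoeffding's inequality shows that $|S\cap W_1|$ differs from its mean by more than $z^2$ with probability at most $2\mathrm e^{-z}$. As $z\ge30$ and $r\le\mathrm e^{z/2}$, we have $\mathrm e\cdot2\mathrm e^{-z}\cdot2z^3r\le1$. By Lemma~\ref{lem:LLL}, we can avoid all these deviations.

Give $W_j$ weight $k_j$. Since $k_j\ge k/3$, passing from $W$ to $W_j$ changes each density by at most $3b^{2/3}k^{-1/3}$. Each split multiplies the weight by at most $2/3$. Hence the total change along any sequence of splits is at most
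\[
3b^{2/3}\,2^{-1/3}\sum_{j\ge0}(2/3)^{j/3}<20b^{2/3}\le b .
\]
So the densities never exceed $2b$, the process can be completed, and the final pieces are as required.
\end{proof}

\section{Planar graphs}

Fix $\Delta\ge68$, and let $K$ be the complete graph on the color set $[\Delta+2]$. A \emph{labeling} $f$ assigns an edge $f(v)$ of $K$ to each vertex $v$. A set of vertices is \emph{acyclic} if its labels are distinct and form a forest in $K$. We derive Theorem~\ref{thm:planar} from a statement that is better suited to induction.

\begin{theorem}\label{thm:label}
Every planar graph with maximum degree at most $\Delta$ has a labeling in which all closed neighborhoods are acyclic.
\end{theorem}

To deduce Theorem~\ref{thm:planar}, let $I(v)$ consist of the two ends of $f(v)$. For a vertex $u$, the labels of $N_G(u)$ form a spanning forest of $K$ in which the ends of $f(u)$ lie in different components. Root every component, using these two ends as roots of theirs. For $x\in N_G(u)$, represent $I(x)$ by the end of $f(x)$ farther from the root. These representatives are distinct and none is a root, so Lemma~\ref{lem:reserve}(ii) applies.

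\subsection{Structure of a minimal counterexample}

Let $G$ be a counterexample to Theorem~\ref{thm:label} of minimum order. It has more than $\Delta+1$ vertices, since otherwise distinct edges of one spanning tree of $K$ would serve as labels.

\begin{claim}\label{cl:remove}
Suppose that $d_G(x)\le1$, or that $x$ has a neighbor $y$ with $d_G(x)+d_G(y)\le\Delta+2$. Then $V(G)\setminus\{x\}$ has a labeling in which $N_G[z]\setminus\{x\}$ is acyclic for every $z\in V(G)$, including $z=x$.
\end{claim}

\begin{proof}
If $d_G(x)\le1$, apply minimality to $G-x$. Otherwise contract $xy$ into $y$ and discard parallel edges. The resulting planar graph $G'$ has maximum degree at most $\Delta$, so minimality applies to it. We have $N_G[x]\setminus\{x\}\subseteq N_{G'}[y]$, and $N_G[z]\setminus\{x\}\subseteq N_{G'}[z]$ for $z\ne x$.
\end{proof}

\begin{claim}\label{cl:light}
For all distinct vertices $x$ and $w$,
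\[
\sum_{y\in N_G[x]\setminus\{w\}}d_G(y)\ge\Delta+1 .
\]
\end{claim}

\begin{proof}
Suppose that the sum is at most $\Delta$. Then Claim~\ref{cl:remove} applies to $x$. For $y\in N_G[x]$, let $F_y$ be the spanning forest of $K$ formed by the labels of $N_G[y]\setminus\{x\}$. It has $d_G(y)\le\Delta$ edges, so it is disconnected.

If $w\in N_G(x)$, choose a spanning tree $S$ of $K$ all of whose edges join distinct components of $F_w$. Otherwise let $S$ be any spanning tree of $K$. For each $y\in N_G[x]\setminus\{w\}$, at most $d_G(y)$ edges of $S$ have both ends in one component of $F_y$. Since $S$ has $\Delta+1$ edges, one of them joins distinct components of $F_y$ for every $y\in N_G[x]$. Using it as $f(x)$ makes all closed neighborhoods acyclic, a contradiction.
\end{proof}

A \emph{bundle} is a sequence $x_1,\dots,x_8$ of distinct common neighbors of two distinct vertices $u,v$ such that $N_G(x_i)\subseteq\{u,v,x_{i-1},x_{i+1}\}$ for $2\le i\le7$. This is a version of the bunches of Borodin, Broersma, Glebov and van den Heuvel~\cite{BBGH}, which Cranston~\cite{Cr} used for acyclic edge-coloring. The four middle vertices play the role of the interchangeable pendant edges of~\cite{CKKR}.

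\begin{claim}\label{cl:bundle}
$G$ has no bundle.
\end{claim}

\begin{proof}
Suppose that $x_1,\dots,x_8$ is a bundle, and put $X=\{x_1,\dots,x_8\}$. Either $d_G(x_3)=2$, or $x_3$ has a neighbor of degree at most $4$. So Claim~\ref{cl:remove} gives a labeling $f$ of $V(G)\setminus\{x_3\}$. Since $u,v\in N_G(x_3)$, we have $f(u)\ne f(v)$.

If $f(u)$ and $f(v)$ share an end, let $g$ be the edge completing them to a triangle. Otherwise let $g$ be any edge of $K$. Apply Lemma~\ref{lem:forests} to the label forests of $N_G[u]\setminus\{x_3\}$ and $N_G[v]\setminus\{x_3\}$, with $e=f(x_4)$. Give $x_3$ the label $e_1$ and $x_4$ the label $e_2$. Now $N_G[u]$ and $N_G[v]$ are acyclic. Moreover, no $f(x_i)$ forms a triangle with $f(u)$ and $f(v)$. This holds for new labels by the choice of $g$, and for unchanged labels by Claim~\ref{cl:remove}.

Both $X\cup\{u\}$ and $X\cup\{v\}$ are acyclic. Hence the labels of $X\cup\{u,v\}$ contain at most one cycle, and such a cycle uses both $f(u)$ and $f(v)$. By the previous paragraph, it also uses at least two labels of $X$.

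If $y\notin\{u,v,x_2,\dots,x_7\}$, then $N_G[y]$ contains none of $x_3,\dots,x_6$. Thus, however we permute the labels of $x_3,\dots,x_6$, only the sets $N_G[x_2],\dots,N_G[x_7]$ can fail to be acyclic. They all lie in $X\cup\{u,v\}$, so we are done unless the cycle exists. Let $J$ be the set of indices $i$ with $f(x_i)$ on the cycle.

If $J\cap\{3,4,5,6\}=\emptyset$, then the cycle uses only unchanged labels. By Claim~\ref{cl:remove}, the corresponding vertices do not lie in one closed neighborhood. Otherwise we switch labels among $x_3,\dots,x_6$ as follows. If at least two of their labels lie on the cycle, put two such labels on $x_3$ and $x_6$. If only one does, put it on $x_6$ when $J$ meets $\{1,2\}$, and on $x_3$ otherwise. Since $|J|\ge2$, the new set $J$ satisfies $\max J-\min J\ge3$. So it lies in no set $\{i-1,i,i+1\}$. In every case all closed neighborhoods are acyclic, a contradiction.
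\end{proof}

\subsection{Discharging}

Add edges to $G$ to obtain a plane triangulation $T$. From now on, degrees and neighbors refer to $T$ unless $G$ is specified, and $d(v)=d_T(v)\ge3$. A vertex is \emph{big} if its degree is at least $12$, and \emph{small} otherwise. Since $5+4\cdot11\le\Delta$, Claim~\ref{cl:light} shows that every vertex of degree at most $5$ has at least two big neighbors.

Let $x$ have degree $3$ or $4$ and exactly two big neighbors $u,v$, which we call its \emph{poles}. We call $x$ a \emph{corner} if $d(x)=4$ and $u,v$ are consecutive around $x$. Otherwise we call $x$ \emph{thin}. Applying Claim~\ref{cl:light} with $w=u$ and with $w=v$ gives
\begin{equation}\label{eq:poles}
xu,xv\in E(G)\qquad\text{and}\qquad d(u),d(v)\ge\Delta+1-(4+2\cdot11)=\Delta-25 .
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:thin}
\parbox{0.8\textwidth}{if $y$ is a small neighbor of a thin vertex $x$, then the third vertices of the two faces containing $xy$ are the poles of $x$.}
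\end{equation}

Give each vertex $v$ charge $d(v)-6$. By Euler's formula the total charge is $-12$. We apply three rules.
\begin{itemize}
\item[(R1)] A vertex of degree $4$ with exactly three big neighbors takes $1$ from the neighbor opposite its small neighbor, and $1/2$ from each of the other two big neighbors.
\item[(R2)] Every other vertex $x$ of degree $3$ or $4$ takes a total of $6-d(x)$, in equal parts, from its big neighbors.
\item[(R3)] A vertex of degree $5$ takes $1/2$ from each of two big neighbors, chosen to be consecutive around it if possible.
\end{itemize}
All small vertices end with nonnegative charge. It remains to prove the same for a big vertex $u$.

The \emph{flanks} of a neighbor $x$ of $u$ are the two vertices next to $x$ in the cyclic order around $u$. Form a cyclic sequence $Q$ from this order by inserting a \emph{marker} between any two consecutive big vertices, and then deleting the big vertices. A marker has \emph{length} $\ell=1$. A small neighbor with $j$ big flanks has length $\ell=1+j/2$. The lengths add up to $d(u)$.

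The \emph{payment} $p$ of a term of $Q$ is the charge it takes from $u$, with $p=0$ for markers. Its \emph{saving} is $\ell-p$. Thus the final charge of $u$ is the total saving minus $6$. The possibilities are as follows.
\[
\begin{array}{l|c|c}
\text{term}&\ell&p\\\hline
\text{thin, degree }3&3/2&3/2\\
\text{thin, degree }4&1&1\\
\text{corner}&3/2&1\\
\text{degree $3$, three big neighbors}&2&1\\
\text{degree $4$, at least three big neighbors, two big flanks}&2&\le1\\
\text{degree $4$, three big neighbors, one big flank}&3/2&1/2\\
\text{degree }5&\ge1&0\text{ or }1/2\\
\text{degree $6$ to $11$, or marker}&\ge1&0
\end{array}
\]
A \emph{run} is a maximal interval of thin terms of $Q$, and a \emph{gap} is a maximal interval of other terms. Either may be all of $Q$.

\begin{claim}\label{cl:runs}
The following hold.
\begin{enumerate}
\item[(i)] A run has at most seven terms, and a run with $k$ terms has total payment at most $k+1$.
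\item[(ii)] If some run has at least three terms, then $d(u)\ge\Delta-11$.
\item[(iii)] Every gap has total saving at least $1$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Two consecutive terms of a run are either consecutive around $u$ or separated by a single big vertex. In the first case they have the same poles by~\eqref{eq:thin}. In the second case that big vertex is the other pole of both. So all terms of the run have the same poles $u,v$.

By~\eqref{eq:thin}, the small neighbors of a thin term are among its flanks, so they are next to it in $Q$. Together with~\eqref{eq:poles}, this shows that eight consecutive terms of a run would form a bundle in $G$, contrary to Claim~\ref{cl:bundle}. Each term of degree $3$ in the run lies on a face with the edge $uv$, so there are at most two such terms. This gives the bound on the payment.

(ii) Apply Claim~\ref{cl:light} to the middle one of three consecutive terms, with $w=v$. We get $d(u)+3\cdot4\ge\Delta+1$.

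(iii) Every term of a gap saves at least $1/2$. A term $x$ saving less than $1$ is either a corner, or a vertex of degree $5$ with two small flanks and $p=1/2$. It suffices to show that $x$ has a small flank that is not thin, since that flank lies in the same gap.

If $x$ is a corner, list its neighbors cyclically as $u,v,z,y$, with $v$ big. The faces containing $xy$ have third vertices $u$ and $z$. Since $z$ is small, $y$ is not thin by~\eqref{eq:thin}.

If $d(x)=5$, list its neighbors cyclically as $u,y,z,z',y'$. If both $y$ and $y'$ were thin, then $z$ and $z'$ would be big by~\eqref{eq:thin}. By (R3), $x$ would take its charge from $z$ and $z'$, contradicting $p=1/2$.
\end{proof}

\begin{claim}\label{cl:final}
The total saving of $Q$ is at least $6$.
\end{claim}

\begin{proof}
If $Q$ has no thin term and no corner, then $p\le\ell/2$ for every term, and the total saving is at least $d(u)/2\ge6$. So by~\eqref{eq:poles} we may assume that $d(u)\ge\Delta-25\ge43$.

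Suppose that the total saving is less than $6$. Then at most $11$ terms are not thin, and each of them has payment at most $1$. By Claim~\ref{cl:runs}(iii) there are at most five gaps, and hence at most five runs. Recall that $d(u)$ is the total saving plus the total payment.

If each run has at most two terms, then Claim~\ref{cl:runs}(i) gives $d(u)<6+11+5\cdot3=32$, a contradiction. Otherwise parts (i) and (ii) of that claim give
\[
\Delta-11\le d(u)<6+11+5\cdot8=57,
\]
which contradicts $\Delta\ge68$.
\end{proof}

Every vertex therefore ends with nonnegative charge, although the total is $-12$. This contradiction establishes Theorem~\ref{thm:label}.

\section{Graphs with maximum average degree at most $d$}

We prove Theorem~\ref{thm:upper} by constructing reserves for Lemma~\ref{lem:reserve}(ii). The combination of random color sets, Hall's theorem and the Local Lemma comes from Alon, McDiarmid and Reed~\cite{AMR} and Guiduli~\cite{Gu}. Working inside small blocks to reach the constant $1$ in front of the logarithm follows the treatment of the domatic number by Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS}. The additional difficulty here is that the number of spare colors may not grow with the number of blocks. We therefore let blocks share colors along an expander, in the spirit of Montgomery's robustly matchable graphs~\cite{Mo}.

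\subsection{Parameters, blocks and colors}

Let $G$, $d$ and $\Delta$ be as in Theorem~\ref{thm:upper}. All estimates below hold for large $d$, uniformly in $\Delta\ge d$ and $G$. Put
\[
L=\ln d,\quad m=\lfloor\Delta/L^9\rfloor,\quad b=\Delta/m,\quad h=\lceil L^7\rceil,\quad r=\lceil dL^{10}\rceil,\quad c=\lceil L+29\ln L\rceil .
\]
Then $L^9\le b\le2L^9$, and $m$ exceeds any fixed power of $L$. We use $M=\Delta+c+7$ colors, and $M\le\Delta+L+30\ln L$.

For $u\in V(G)$, we divide its $\Delta$ neighbors in $G^+$ into a set $\Par(u)$ of \emph{parents} and a set $\Ch(u)$ of \emph{children}.
\begin{itemize}
\item If $\Delta<dL^{10}$, all neighbors are children.
\item If $\Delta\ge dL^{10}$, orient $G$ with all outdegrees at most $d$, which is possible because $G$ is $d$-degenerate. The parents of $u$ are its outneighbors. Its other neighbors, including the new leaves, are children. In this case $m\ge dL-1$.
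\end{itemize}
In both cases $|\Par(u)|\le m$, and every vertex of $G^+$ is a child of at most $r$ vertices.

Apply Lemma~\ref{lem:split} to the sets $\Ch(u)$, $u\in V(G)$. We obtain a partition of $V(G^+)$ into \emph{blocks} $V_1,\dots,V_m$. Write $\pi(x)=i$ if $x\in V_i$, and let $X_i(u)=\Ch(u)\cap V_i$. Since $b-1\le|\Ch(u)|/m\le b$,
\begin{equation}\label{eq:load}
\bigl|\,|X_i(u)|-b\,\bigr|\le33L^6\qquad\text{for all $u\in V(G)$ and $i\in[m]$.}
\end{equation}

Let $H$ be the graph on $[m]$ from Lemma~\ref{lem:expander}. It has no isolated vertices. Choose integers $n_1,\dots,n_m$ with sum $M$, each within $1$ of $M/m$, so that $|n_i-b|\le2$. Partition the $M$ colors into
\begin{itemize}
\item a set $C_i$ of size $n_i-h\,d_H(i)$ for each $i\in[m]$, and
\item a set of $2h$ colors, called \emph{ports}, for each edge of $H$.
\end{itemize}
A port of the edge $ij$ is said to be \emph{at $i$} and \emph{at $j$}. We have $L^9/2\le|C_i|\le3L^9$. Fix one color $\gamma_i\in C_i$ for each $i$.

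\subsection{Choosing the reserves}

The reserve of $x$ will have three parts: at most six colors $\gamma_i$, one port, and at most $c$ colors of $C_{\pi(x)}$. The first part serves the arcs that go to parents.

\begin{claim}\label{cl:parents}
There are sets $J(x)\subseteq[m]$ of size at most $6$, for $x\in V(G^+)$, such that for each $u\in V(G)$ the sets $J(p)\setminus(J(u)\cup\{\pi(u)\})$, $p\in\Par(u)$, have an SDR.
\end{claim}

\begin{proof}
If $\Delta<dL^{10}$, take every $J(x)$ empty. Otherwise let each $J(x)$ consist of six independent uniform choices from $[m]$. Call $u$ \emph{bad} if, for some $k\ge1$, the choices of some $k$ parents of $u$ include at most $k$ distinct indices outside $J(u)$. Condition on $J(u)$, and put $\theta=\mathrm e^27^6$. The probability that $u$ is bad is at most
\[
\sum_{k=1}^{d}\binom mk^2\Bigl(\frac{k+6}{m}\Bigr)^{6k}
\le\sum_{k=1}^{d}\Bigl(\frac{\theta k^4}{m^4}\Bigr)^k
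\le\frac{\theta}{m^4}\sum_{k\ge1}\frac{k^4}{2^{k-1}}=O(m^{-4}),
\]
where we used $\theta(d/m)^4\le1/2$.

Each event involves at most $d+1$ of the sets $J(x)$, and each set is involved in at most $\Delta+1$ events. Since $(d+1)(\Delta+1)\le m^3$, Lemma~\ref{lem:LLL} gives an outcome with no bad vertex. Hall's condition then holds even after $\pi(u)$ is deleted.
\end{proof}

Fix these sets and one such SDR for each $u$. Let $Z(u)$ consist of the colors $\gamma_i$ such that $i\in J(u)$ or $i$ represents a parent of $u$. Then
\begin{equation}\label{eq:Z}
|Z(u)|\le6+|\Par(u)|\qquad\text{and}\qquad|Z(u)\cap C_i|\le1\quad\text{for all $i$.}
\end{equation}

\begin{claim}\label{cl:ports}
Each $x\in V(G^+)$ can be given a port $\rho(x)$ at $\pi(x)$ so that, for all $u\in V(G)$ and $i\in[m]$, every port at $i$ equals $\rho(x)$ for some $x\in X_i(u)$.
\end{claim}

\begin{proof}
Choose the ports independently and uniformly. There are at most $2hD$ ports at $i$. So by~\eqref{eq:load}, the requirement for $(u,i)$ fails with probability at most
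\[
2hD\exp\bigl(-b/(4hD)\bigr)=\exp(-\Omega(L^2)).
\]
Each event involves at most $2b$ choices, and each choice is involved in at most $r$ events. Since $2br=\exp(O(L))$, Lemma~\ref{lem:LLL} applies.
\end{proof}

Fix $\rho$. For $u\in V(G)$ and $i\in[m]$, define
\[
a_i(u)=\begin{cases}|C_i\setminus Z(u)|-c&\text{if }i=\pi(u),\\ |C_i\setminus Z(u)|&\text{otherwise.}\end{cases}
\]
At least this many colors of $C_i$ will be available for arcs from $u$ to its children. The next claim says that the ports can take the excess.

\begin{claim}\label{cl:balance}
For each $u\in V(G)$ there are sets $Y_i(u)\subseteq X_i(u)$ of size $a_i(u)$, $i\in[m]$, such that the children of $u$ outside $\bigcup_iY_i(u)$ have distinct ports, all different from $\rho(u)$.
\end{claim}

\begin{proof}
Put $q_i=|X_i(u)|-a_i(u)$. Then $q_i=h\,d_H(i)+\varepsilon_i$, where
\[
\varepsilon_i=\bigl(|X_i(u)|-n_i\bigr)+\bigl(|C_i|-a_i(u)\bigr).
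\]
By~\eqref{eq:load} and~\eqref{eq:Z}, we have $|\varepsilon_i|\le33L^6+c+3\le h-1$, so $q_i>0$. Also
\[
\sum_{i\in[m]}\varepsilon_i=\Delta-|\Par(u)|-M+|Z(u)|+c\le-1 .
\]

Let $A\subseteq[m]$ be nonempty, and let $\partial A$ be the number of edges of $H$ leaving $A$. If $|A|\le m/2$, then
\[
\sum_{i\in A}\varepsilon_i\le(h-1)|A|\le h\,\partial A-1 .
\]
If $|A|>m/2$, then
\[
\sum_{i\in A}\varepsilon_i\le-1+(h-1)(m-|A|)\le h\,\partial A-1 .
\]
The edges of $H$ meeting $A$ carry exactly $h\sum_{i\in A}d_H(i)+h\,\partial A$ ports. So at least $\sum_{i\in A}q_i$ of these ports differ from $\rho(u)$.

By Hall's theorem there are disjoint sets $P_1,\dots,P_m$ avoiding $\rho(u)$, where $P_i$ consists of $q_i$ ports at $i$. By Claim~\ref{cl:ports}, for each port in $P_i$ we can select a vertex of $X_i(u)$ with that port. Let $Y_i(u)$ be the set of unselected vertices of $X_i(u)$.
\end{proof}

Fix the sets $Y_i(u)$. Only now do we choose the largest part of each reserve.

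\begin{claim}\label{cl:cores}
There are sets $R(x)\subseteq C_{\pi(x)}$ of size at most $c$, for $x\in V(G^+)$, such that for all $u\in V(G)$ and $i\in[m]$ the sets $R(x)\setminus(Z(u)\cup R(u))$, $x\in Y_i(u)$, have an SDR.
\end{claim}

\begin{proof}
Let each $R(x)$ consist of $c$ independent uniform choices from $C_{\pi(x)}$. Fix $(u,i)$ and condition on $R(u)$. Put
\[
n=|C_i|,\qquad A=C_i\setminus(Z(u)\cup R(u)),\qquad a=|A|.
\]
Then $a\ge|Y_i(u)|$ and $a\ge n-c-1$.

If the SDR does not exist, then by Hall's theorem there are $k,k'\ge1$ with $k+k'=a+1$ such that some $k$ vertices of $Y_i(u)$ all avoid some $k'$ colors of $A$. Let $j=\min\{k,k'\}$. For given $k$ and $k'$, this has probability at most
\[
\binom ak\binom a{k'}\Bigl(1-\frac{k'}n\Bigr)^{ck}\le n^{2j-1}\exp\Bigl(-\frac{cj(a+1-j)}n\Bigr).
\]
For $j\le2$ we have $c(a+1-j)/n\ge c-o(1)$, because $c^2=o(n)$. For every $j$ we have $(a+1-j)/n\ge(a+1)/(2n)\ge2/5$. Each $j$ arises from at most two pairs $(k,k')$. Hence the failure probability is at most
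\[
(2+o(1))\bigl(n\mathrm e^{-c}+n^3\mathrm e^{-2c}\bigr)+2\sum_{j\ge3}\bigl(n^2\mathrm e^{-2c/5}\bigr)^j\le3n\mathrm e^{-c}\le\frac{9}{dL^{20}} .
\]

The event for $(u,i)$ is determined by the sets $R(x)$ with $x\in Y_i(u)$, together with $R(u)$ if $\pi(u)=i$. These are at most $4L^9$ sets. Each set is involved in at most $r+1\le2dL^{10}$ events. Since $72\mathrm e/L\le1$, Lemma~\ref{lem:LLL} applies.
\end{proof}

Define the reserves by
\[
I(x)=\{\gamma_i:i\in J(x)\}\cup\{\rho(x)\}\cup R(x).
\]
For $u\in V(G)$, choose a representative of $I(x)$ for each neighbor $x$ of $u$ as follows.
\begin{itemize}
\item If $x$ is a parent, take $\gamma_i$, where $i$ is its representative from Claim~\ref{cl:parents}. This color lies in $Z(u)$. It is not in $I(u)$, since $i\notin J(u)\cup\{\pi(u)\}$.
\item If $x$ is a child outside $\bigcup_iY_i(u)$, take $\rho(x)$. It differs from $\rho(u)$, the only port in $I(u)$.
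\item If $x\in Y_i(u)$, take its representative from Claim~\ref{cl:cores}. It is not a port and avoids $Z(u)\cup R(u)$, so it is not in $I(u)$.
\end{itemize}
The three groups use disjoint sets of colors. Within each group the representatives are distinct, by Claims~\ref{cl:parents}, \ref{cl:balance} and~\ref{cl:cores}. Lemma~\ref{lem:reserve}(ii) now gives $\chi_i(G)\le M$, which proves Theorem~\ref{thm:upper}.

\section{Sparse graphs with large incidence chromatic number}

For Theorem~\ref{thm:lower} we blow up a random set system with no small transversal and then attach pendant edges. Such random set systems are a standard construction; see Alon~\cite{Al}. Let
\[
q=\lceil\ln d\rceil,\qquad n=\lfloor d/q^4\rfloor,\qquad t=\lfloor\ln(n/q^3)\rfloor-2 .
\]
For large $d$ we have $\ln d-8\ln\ln d\le t\le q-1$.

\begin{claim}\label{cl:system}
There are sets $S_1,\dots,S_n\subseteq[q^3]$, each of size $q^2$, such that every set meeting all of them has more than $qt$ elements.
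\end{claim}

\begin{proof}
Choose the sets independently and uniformly, and fix $B\subseteq[q^3]$ of size $qt$. Put $x=qt/(q^3-q^2)$, so that $x\le1/q$ and $q^2x\le t+1$. Each $S_j$ misses $B$ with probability at least
\[
(1-x)^{q^2}\ge\exp(-q^2x-q^2x^2)\ge\mathrm e^{-t-2}\ge q^3/n .
\]
So $B$ meets all the sets with probability at most $\mathrm e^{-q^3}$. There are at most $2^{q^3}$ choices of $B$, and the union bound finishes the proof.
\end{proof}

Let $\mu=\lfloor\Delta/q^2\rfloor$. Let $G_0$ be the bipartite graph with parts $U=\{u_1,\dots,u_n\}$ and $W=[q^3]\times[\mu]$ in which the neighborhood of $u_j$ is $S_j\times[\mu]$. Its maximum degree is at most $\Delta$. Put $G=G_0^+$. Orient the edges of $G_0$ toward $U$ and the new pendant edges away from their leaves. All outdegrees are then at most $n$, so $\Mad(G)\le2n\le d$.

\begin{claim}
$\chi_i(G)\ge\Delta+t$.
\end{claim}

\begin{proof}
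Suppose that $G$ has an incidence $(\Delta+t-1)$-coloring. Call a color \emph{full} if, for every $j$, it appears on an arc from $u_j$ to $W$. The arcs from $u_j$ to $W$ use $q^2\mu>\Delta-q^2$ distinct colors, so they miss fewer than $2q^2$ colors. Hence the number of full colors is at least
\[
\Delta-2q^2n\ge\Delta(1-2/q^2).
\]

By Claim~\ref{cl:system}, each full color enters more than $qt$ vertices of $W$. By Lemma~\ref{lem:reserve}(i), at most $t-1$ colors enter each vertex of $W$. Since $|W|\le q\Delta$,
\[
qt\,\Delta(1-2/q^2)\le q\Delta(t-1).
\]
This says that $q^2\le2t$, which contradicts $t\le q-1$.
\end{proof}

Since $t\ge\ln d-8\ln\ln d$, Theorem~\ref{thm:lower} follows.

\end{document}
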